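\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newcommand{\f}{\varphi}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\nor}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\bf\LARGE Dye's theorem for tripotents\\[2mm] without Gleason's theorem}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

{\small Abstract. Hamhalter proved that the quantum logic morphisms on the tripotents of a regular JBW$^*$-triple which commute with $u\mapsto -u$ are exactly the restrictions of local Jordan triple morphisms. His proof depends on the Bunce--Wright extension of Gleason's theorem to JBW-algebras. We give a short proof that uses neither this extension, nor Gleason's theorem itself, nor the decomposition of an algebra into types. An elementary lemma in $\rr^3$ and a dilation show that an orthogonally additive map between projection lattices is Lipschitz. A first order expansion then shows that it is linear.}\\

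key words: tripotent poset, quantum logic morphisms, JBW-algebras, JBW$^*$-triples, Dye's theorem.

\section{Introduction}

By Dye's theorem \cite{Dye}, an orthoisomorphism between projection lattices of von Neumann algebras without Type $I_2$ summand extends to a Jordan $*$-isomorphism. Hamhalter \cite[Theorem 6.5]{Ham} found the counterpart for tripotents in a regular JBW$^*$-triple. A map on tripotents preserves orthogonal sums and the reflection $u\mapsto-u$ if and only if it extends to a real homogeneous map that is additive on pairs whose range tripotents have an upper bound. The purpose of this note is to give a simpler proof of that result, which is stated in full as Theorem~\ref{main}.

The difficulty lies in the non-bijective Dye theorem for JBW-algebras, Theorem~\ref{dye} below. Following Bunce and Wright \cite{BW3}, it is obtained in \cite{Ham} by composing the given map with positive functionals and applying the Jordan version of Gleason's theorem \cite{BW1,BW2}. This deduction is brief, but the theorem it invokes is deep. It builds on Gleason's theorem \cite{Gleason} and on the work of Christensen \cite{Chr} and Yeadon \cite{Yea}, and it requires separate arguments for the different types of algebras. The recent vector-valued version \cite{EPV} also proceeds type by type.

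We bypass this theory by exploiting the fact that the values of our map $\f$ are \emph{projections}. This helps twice. First, a compression $\f(p)\f(q)\f(p)$ is determined by states concentrated on $\f(p)$. So the only measures on $\rr^3$ that we meet are concentrated on a line, and they can be determined in a few sentences. Second, a symmetry can be pushed in the direction of any linear combination of projections, one summand at a time, and each step involves only two projections. This reduces linearity to a Lipschitz estimate. Apart from spectral theory, our tools are the Shirshov--Cohn theorem and the comparison of projections. We do not obtain a new proof of the theorem on scalar measures.

The closest earlier argument is Hamhalter's proof of Dye's theorem for AW$^*$-algebras \cite{HamAW}. From it we take the plan of halving a projection, enlarging $2\times2$ matrices to $3\times3$ matrices, and passing by continuity to an arbitrary pair of projections. That proof uses Gleason's theorem for matrices and ends with a theorem of Heunen and Reyes \cite{HR}, which requires $\f$ to preserve arbitrary suprema. No such hypothesis is available here. Lemma~\ref{piron} is Piron's special case of Gleason's theorem, and we use his descent along great circles \cite{Piron,CKM}. Dilations and projections at a constant angle were used by Christensen \cite{Chr}, and the normal form in Lemma~\ref{two} is that of Halmos \cite{Halmos}. Our contribution is the estimate in Lemma~\ref{lip} and the linearization in Theorem~\ref{dye}, whose iteration is modelled on the Lie--Trotter formula.

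Section 2 contains two routine lemmas on pairs of projections. Section 3 proves the theorem for projection lattices, and Section 4 passes to tripotents.\\

We now fix the notation; the general reference is \cite{HOS}. The projections of a JB-algebra $M$ form the set $P(M)$, and $U_ax=2a\circ(a\circ x)-a^2\circ x$. A symmetry is an element $s$ with $s^2=1$. The map $U_s$ is then an automorphism, and $s$ exchanges $p$ and $q$ if $U_sp=q$. A projection $p$ is abelian if $U_pM$ is associative. A nonzero JBW-algebra is of Type $I_2$ if its unit is the sum of two abelian projections exchanged by a symmetry. (This is the standard notion, so it covers spin factors of every dimension.) We write $S_n$ for the Jordan algebra of real symmetric $n\times n$ matrices. The element $\sgn x$ is given by functional calculus, with $\sgn0=0$. We use three standard facts.

\begin{enumerate}[(S1)]
\item A JB-algebra (JBW-algebra) generated by two elements and $1$ is a JC-algebra (JW-algebra) \cite[7.2.5]{HOS}; see also \cite{RT}.
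\item For projections $p,q$ in a JBW-algebra there is a central projection $z$ such that $zp$ is exchanged by a symmetry with a subprojection of $zq$, and $(1-z)q$ with a subprojection of $(1-z)p$ \cite[5.2.13]{HOS}.
\item In a JBW-algebra, every subprojection of an abelian projection $e$ has the form $ze$ with $z$ a central projection. This follows from \cite[5.2.17]{HOS}.
\end{enumerate}

By (S1) we may compute with Hilbert space operators in any subalgebra with two generators, and juxtaposition then means the operator product. Finitely many orthogonal projections $e_k$ count as one generator, namely $\sum_k ke_k$. For example, $\nor{U_pq}=\nor{U_qp}$ for any two projections.

\section{Pairs of projections}

Let $M$ be a JBW-algebra. We say that $v\in M$ \emph{links} the orthogonal projections $e$ and $f$ if
\[ v^2=e+f,\qquad e\circ v=f\circ v=v/2 . \]
In operator terms $v=u+u^*$, where $u=ve$ is a partial isometry from $e$ to $f$. So $e,f,v$ span a copy of $S_2$ unless $e=0$. Orthogonal projections are linked if and only if a symmetry $s$ exchanges them: take $s=v+1-e-f$ in one direction and $v=2e\circ s$ in the other. If $a$ is a projection and $a\circ x=x/2$, then $2a-1$ anticommutes with $x$ and hence with $v=\sgn x$. Therefore $v$ links $v^2a$ and $v^2(1-a)$.

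\begin{lem}\label{room}
\begin{enumerate}[\rm(i)]
\item Every $p\in P(M)$ is an orthogonal sum $p_0+p_1+p_2$, where $p_0$ is abelian and $p_1,p_2$ are linked.
\item Suppose that $M$ has no Type $I_2$ summand. If an abelian projection $e$ is linked with $f$, then $e$ is also linked with a projection orthogonal to $e+f$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a maximal family of nonzero links in $U_pM$ whose squares are mutually orthogonal. Its weak$^*$ sum links two projections $p_1,p_2\le p$. If $p_0=p-p_1-p_2$ were not abelian, then $U_{p_0}M$ would contain a noncentral projection $a$, and so an element $x\ne0$ with $a\circ x=x/2$. We could then add $\sgn x$ to the family.

(ii) Put $g=1-e-f$. By (S2) and (S3) there are orthogonal central projections $z,z'$ such that $ze$ is exchanged with a subprojection of $zg$, and $(1-z)g$ is exchanged with $z'e$. Hence $z'g$ is exchanged with $z'e$, and $dg=0$ for $d=1-z-z'$. Thus $d=de+df$ is a sum of two linked abelian projections, which forces $d=0$. Now add the links obtained for $ze$ and $z'e$.
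\end{proof}

We say that $p,q\in P(M)$ are in \emph{finite position} if $1,p,q$ lie in a subalgebra which is a finite direct sum of copies of $\rr$ and $S_2$.

\begin{lem}\label{two}
Let $p,q\in P(M)$, and let $W$ be the JBW-subalgebra generated by $1,p,q$.
\begin{enumerate}[\rm(i)]
\item There is a central projection $z$ of $W$ such that $zp$ and $z(1-p)$ are linked and $(1-z)W$ is associative.
\item If $U_pq=cp$ for some $c\in\rr$, then $p$ and $q$ are in finite position.
\item $q$ is a norm limit of projections that are in finite position with $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=2p-1$ and $t=2q-1$. The element $\gamma=s\circ t$ commutes with $s$ and $t$. Further, $x=t-\gamma s$ anticommutes with $s$, and $x^2=1-\gamma^2$. With $v=\sgn x$ we obtain
\begin{equation}\label{normal}
 t=\gamma s+(1-\gamma^2)^{1/2}v ,
\end{equation}
where $z=v^2$ is the range projection of $1-\gamma^2$ and $v$ links $zp$ and $z(1-p)$. This gives (i).

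If $\gamma$ has finite spectrum, then $p,q$ are in finite position. Indeed, let $d$ be the spectral projection of an eigenvalue $\lambda$. Then $dW$ is spanned by $d,ds,dv$. It is a copy of $S_2$ if $|\lambda|<1$, and it is associative otherwise.

In case (ii) we have $\gamma p=ptp=(2c-1)p$. Conjugation by $v$ gives $\gamma z(1-p)=(2c-1)z(1-p)$. As $\gamma^2=1$ on $1-z$, the spectrum of $\gamma$ is finite.

For (iii), approximate the identity function on $[-1,1]$ uniformly by a step function $\kappa:[-1,1]\to[-1,1]$ fixing $\pm1$. Replacing $\gamma$ by $\kappa(\gamma)$ in \eqref{normal} gives a symmetry $t'$ close to $t$, and $s\circ t'=\kappa(\gamma)$ has finite spectrum.
\end{proof}

\section{Projection lattices}

We begin with the only fact about scalar measures that we need.

\begin{lem}\label{piron}
Let $\mu$ be a nonnegative function on the subspaces of $\rr^3$, additive on orthogonal pairs. Suppose that $\mu(e)=\mu(\rr^3)=1$ for some line $e$. Then, for every line $\ell$, $\mu(\ell)$ equals the squared cosine $\theta(\ell)$ of the angle between $\ell$ and $e$.
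\end{lem}

\begin{proof}
Given $\ell$, choose a line $\nu$ orthogonal to both $\ell$ and $e$. Since $\mu(\nu)=\theta(\nu)=0$, any two orthogonal lines $\ell',\ell''$ in the plane $\ell+\nu$ satisfy
\begin{equation}\label{split}
 \mu(\ell')+\mu(\ell'')=\mu(\ell),\qquad \theta(\ell')+\theta(\ell'')=\theta(\ell).
\end{equation}
We claim that $\theta(\ell')<\theta(\ell)$ implies $\mu(\ell')\le\mu(\ell)$ for arbitrary lines $\ell,\ell'$. This is clear if $\ell=e$ or $\ell'\perp e$. Otherwise write $\rr^3=\rr\oplus\cc$ with $e=\rr\oplus0$, and let $\ell_\zeta$ be the line through $(1,\zeta)$. Then $\ell=\ell_\zeta$ and $\ell'=\ell_{\zeta\omega}$ with $\zeta\neq0$ and $|\omega|>1$. Taking $\nu$ through $(0,i\zeta)$ in \eqref{split} gives $\mu(\ell_{\zeta(1+i\tau)})\le\mu(\ell_\zeta)$ for all $\zeta\ne0$ and all real $\tau$. So it suffices to write $\omega$ as a product of numbers $1+i\tau$. If $\alpha$ is the argument of $\omega$, then $(1+i\tan(\alpha/n))^n$ has argument $\alpha$ and modulus less than $|\omega|$ for large $n$. The remaining real factor has the form $(1+i\tau)(1-i\tau)$. This proves the claim.

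In \eqref{split}, $\theta(\ell')$ can be any number in $[0,\theta(\ell)]$. Hence, for each $m$, there are lines $\ell^1,\dots,\ell^m$ with $\theta(\ell^j)=\theta(\ell)/m$ and $\sum_j\mu(\ell^j)=\mu(\ell)$. Splitting $e$ into $n$ parts in this way produces a line with $\theta=1/n$ and $\mu\le1/n$. If $\theta(\ell)<m/n$, the claim now gives $\mu(\ell^j)\le1/n$ for all $j$, and so $\mu(\ell)\le m/n$. Thus $\mu\le\theta$ on lines. Both functions sum to $1$ over three orthogonal lines, so they are equal.
\end{proof}

For the rest of this section, $M$ is a JBW-algebra without Type $I_2$ summand, $N$ is a JB-algebra, and $\f:P(M)\to P(N)$ satisfies
\[ \f(p+q)=\f(p)+\f(q)\quad\text{whenever } p\perp q . \]
Such a map preserves order and orthogonality. Replacing $N$ by $U_{\f(1)}N$, we assume that $\f(1)=1$.

\begin{lem}\label{finite}
Let a subalgebra $B\subset M$ be a finite direct sum of copies of $\rr$ and $S_2$. Then the restriction of $\f$ to $P(B)$ extends to a Jordan homomorphism $B\to N$.
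\end{lem}

\begin{proof}
Extensions on orthogonal summands can be added. So let $B$ be spanned by $e,f,v$, where $v$ links $e$ and $f$. Write $e=e_0+e_1+e_2$ by Lemma~\ref{room}(i). The element $v_k=2e_k\circ v$ links $e_k$ with $f_k=U_ve_k$, and $B$ lies in the direct sum of the three algebras spanned by $e_k,f_k,v_k$. Each $e_k$ is linked with a projection orthogonal to $e_k+f_k$. For $k=1,2$ this projection is $e_{3-k}$, and for $k=0$ it is provided by Lemma~\ref{room}(ii).

We may therefore assume that some $w$ links $e$ with a projection $g\perp e+f$. Apply (S1) to $e+2f+3g$ and $v+w$. The partial isometries $e,ve,we$ yield a system of $3\times3$ matrix units, so $e,f,g,v,w,2v\circ w$ span a copy of $S_3$ containing $B$. Let $p,q$ be minimal projections of this copy. For each state $\rho$ of $U_{\f(p)}N$, Lemma~\ref{piron} applies to $\mu=\rho\, U_{\f(p)}\f$ and the line $p$. Consequently
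\begin{equation}\label{angle}
 U_{\f(p)}\f(q)=\tr(pq)\,\f(p).
\end{equation}

The traceless elements of $B$ form a Euclidean plane, with $s\circ t=\langle s,t\rangle(e+f)$. Its unit vectors are the elements $s=p-p'$, where $p,p'$ are minimal and $p+p'=e+f$. Put $T(s)=\f(p)-\f(p')$. By \eqref{angle}, for unit vectors $s,t$,
\[ T(s)\circ T(t)=U_{\f(p)}T(t)-U_{\f(p')}T(t)=\langle s,t\rangle\,\f(e+f). \]
If $s=\alpha s_1+\beta s_2$ with $s_1,s_2$ orthonormal, it follows that $T(s)-\alpha T(s_1)-\beta T(s_2)$ has square zero, and so it vanishes. Hence $T$, together with $e+f\mapsto\f(e+f)$, extends linearly to the required homomorphism.
\end{proof}

\begin{lem}\label{lip}
$\nor{\f(p)-\f(q)}\le\sqrt3\,\nor{p-q}$ for all $p,q\in P(M)$.
\end{lem}

\begin{proof}
The identity $(p-q)^2=U_p(1-q)+U_{1-p}q$ has orthogonal summands and holds in both algebras. So it suffices to prove that
\[ \nor{U_{\f(p)}\f(r)}\le3c,\qquad\text{where } r\in P(M),\quad c=\nor{U_pr}<1 . \]
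Write $p=p_0+p_1+p_2$ by Lemma~\ref{room}(i). As $\nor{U_{\f(p)}\f(r)}=\nor{U_{\f(r)}\f(p)}$, it is enough to show that
\begin{equation}\label{est}
 U_{\f(a)}\f(r)\le c\,\f(a)
\end{equation}
for $a=p_0,p_1,p_2$.

\emph{Step 1: \eqref{est} holds for any projections $a,r$ such that $U_ar\le ca$ and $a$ is linked with a projection $b\perp r$.} We enlarge $r$ until its angle with $a$ is constant. Let $w$ be the link, and compute in the algebra generated by $r+2b$ and $w$. Taking inverses in $U_aM$, put
\[ h=ara,\qquad k=(ca-h)^{1/2}(a-h)^{-1},\qquad l=(1-c)^{1/2}(a-h)^{-1/2}, \]
and let $u=(1-r)k+wl$. Since $wl=bwl$ and $ab=rb=0$, we have
\[ u^*u=k(a-h)k+l^2=a,\qquad ru=0,\qquad au=(ca-h)^{1/2}. \]
So $uu^*$ is a projection orthogonal to $r$. It belongs to $M$, because it equals $U_{1-r}U_{k+2w\circ l}\,a$. The projection $\tilde r=r+uu^*$ satisfies $U_a\tilde r=ca$. By Lemmas~\ref{two}(ii) and \ref{finite},
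\[ U_{\f(a)}\f(r)\le U_{\f(a)}\f(\tilde r)=c\,\f(a). \]

\emph{Step 2: $\{a,b\}=\{p_1,p_2\}$.} Compute in the JW-algebra generated by $1$, $a+2b$ and $r$, and put $r'=(r\vee b)-b$. The vectors $(1-b)\xi$ with $r\xi=\xi$ are dense in the range of $r'$. Since $\nor{U_r(a+b)}\le c$, they satisfy
\[ \langle(a-c)(1-b)\xi,(1-b)\xi\rangle=\langle(a+cb-c)\xi,\xi\rangle\le\langle(a+b-c)\xi,\xi\rangle\le0 . \]
Hence $\nor{U_ar'}=\nor{U_{r'}a}\le c$, and Step 1 applies to $a,r',b$. Now \eqref{est} follows from $\f(r)\le\f(r')+\f(b)$ and $U_{\f(a)}\f(b)=0$.

\emph{Step 3: $a=p_0$.} Take $z$ from Lemma~\ref{two}(i) for the pair $a,r$. The projections $(1-z)a$ and $(1-z)r$ commute, and their product has norm at most $c<1$. So they are orthogonal, and $U_{\f(a)}\f(r)=U_{\f(za)}\f(zr)$. By Lemma~\ref{room}(ii), the abelian projection $za$ is linked with some $b\perp z$. Now apply Step 1 to $za,zr,b$.
\end{proof}

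\begin{theo}\label{dye}
Let $M$ be a JBW-algebra without Type $I_2$ summand and $N$ a JB-algebra. Every map $\f:P(M)\to P(N)$ that is additive on orthogonal pairs extends to a contractive Jordan homomorphism $M\to N$.
\end{theo}

\begin{proof}
We work in the JB-algebra $M\oplus N$ with the maximum norm, and denote by $\pi$ its projection onto $M$. Put
\[ \hat q=(q,\f(q)),\qquad \Sigma=\{2\hat q-1: q\in P(M)\}, \]
and let $G$ be the closed linear span of all $\hat q$. By Lemma~\ref{lip}, the set $\Sigma$ is closed and
\begin{equation}\label{lipS}
 \nor{\sigma'-\sigma}\le\sqrt3\,\nor{\pi(\sigma'-\sigma)}\qquad(\sigma,\sigma'\in\Sigma).
\end{equation}

On an associative JBW-subalgebra $A\subset M$, the formula $\sum\lambda_ir_i\mapsto\sum\lambda_i\f(r_i)$, for orthogonal projections $r_i$, extends by continuity to a contractive Jordan homomorphism $J_A$. Its graph is the closed span of $\{\hat r:r\in P(A)\}$. It therefore suffices to prove that
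\[ D=G\cap\ker\pi \]
is zero. For then $G$ is the graph of a linear map extending every $J_A$, and such a map is defined on all of $M$, is contractive and preserves squares.

We need two facts, valid for $p,q\in P(M)$ and $|\tau|\le1/3$:
\begin{enumerate}[(a)]
\item $U_{\hat p}\hat q$ lies in the closed span of $\{\hat r:r\le p\}$;
\item $\sgn(2\hat p-1+\tau\hat q)\in\Sigma$.
\end{enumerate}
Suppose first that $p,q$ are in finite position. The graph of the homomorphism from Lemma~\ref{finite} is a finite-dimensional subalgebra containing $1,\hat p,\hat q$, and all its projections have the form $\hat r$. Spectral decomposition in this subalgebra gives (a) and (b). The general case follows from Lemma~\ref{two}(iii), since both expressions are norm continuous in $q$ by Lemma~\ref{lip}.

\emph{Step 1: $U_\sigma y=y$ for all $y\in D$ and $\sigma\in\Sigma$.} For a symmetry $\sigma$ and small $h$ we have $|\sigma+h|^{-1}=1-\sigma\circ h+O(\nor h^2)$, with an absolute constant. Hence
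\begin{equation}\label{taylor}
 \sgn(\sigma+h)=\sigma+\tfrac12(h-U_\sigma h)+O(\nor h^2).
\end{equation}
Fix $\sigma\in\Sigma$ and a finite sum $y=\sum_{i=1}^n\lambda_i\hat q_i$. For small $\tau$ define
\[ \sigma_0=\sigma,\qquad \sigma_i=\sgn(\sigma_{i-1}+\tau\lambda_i\hat q_i). \]
By (b), every $\sigma_i$ is in $\Sigma$. By \eqref{taylor}, $\sigma_i=\sigma+O(\tau)$, and therefore
\[ \sigma_n-\sigma=\tfrac\tau2(y-U_\sigma y)+O(\tau^2). \]
Insert this in \eqref{lipS}, divide by $|\tau|/2$ and let $\tau\to0$. We get
\[ \nor{y-U_\sigma y}\le\sqrt3\,\nor{\pi y-U_{\pi\sigma}\pi y}. \]
By continuity this holds for all $y\in G$, and the right side vanishes for $y\in D$.

\emph{Step 2: $D=0$.} Let $y\in D$, and write $1=p_0+p_1+p_2$ by Lemma~\ref{room}(i). By Step 1, $y$ is fixed by each $U_{2\hat p_k-1}$, so its off-diagonal Peirce components vanish. Thus $y=y_0+y_1+y_2$ with $y_k=U_{\hat p_k}y$. By (a), each $y_k$ lies in $D$.

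Again by (a), $y_0$ lies in the graph of $J_A$ for the associative algebra $A=U_{p_0}M$. Hence $y_0=0$. Let $v$ link $p_1$ and $p_2$, and let $\sigma\in\Sigma$ satisfy $\pi\sigma=v+p_0$. Lemma~\ref{finite}, applied to the span of $p_0,p_1,p_2,v$, gives $U_\sigma\hat p_1=\hat p_2$. By Step 1,
\[ y_1=U_\sigma y_1=U_{\hat p_2}U_\sigma y=y_2 . \]
These two elements lie in orthogonal corners, so both are zero.
\end{proof}

\section{Local Jordan morphisms}

Let $E$ be a JBW$^*$-triple and $U(E)$ its set of tripotents. Here $u\perp v$ means $\{u,u,v\}=0$, and $u\le w$ means that $w-u$ is a tripotent orthogonal to $u$. A tripotent $w$ is complete if its Peirce 0-space is zero. The Peirce 2-space of any tripotent $w$ is a JBW$^*$-algebra $E(w)$, with product $\{x,w,y\}$ and involution $\{w,x,w\}$. Its self-adjoint part is denoted by $H(E(w))$ and its positive cone by $E(w)_+$. For $x,y\in H(E(w))$ we have $\{x,y,x\}=U_xy$. The following facts are standard.

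\begin{enumerate}[(T1)]
\item Tripotents $u,v$ are orthogonal if and only if $u+v$ and $u-v$ are tripotents \cite[Lemma 2.1]{HKP}. In this case $u\vee v=u+v$.
\item The tripotents $u\le w$ are the projections of $E(w)$, with the same orthogonality. For such $u$, the algebra $E(u)$ is a JB$^*$-subalgebra of $E(w)$ \cite[Proposition 2.4]{HKP}.
\item Every tripotent lies below a complete tripotent \cite{Horn}.
\item Every $x\in E$ has a range tripotent $r(x)$, the least tripotent $w$ with $x\in E(w)_+$ \cite{ER}. By (T2), $r(x)\le w$ if and only if $x\in E(w)_+$.
\end{enumerate}

We use the terminology of \cite{Ham}.

\begin{df}
Let $E$ and $F$ be JBW$^*$-triples.
\begin{itemize}
\item $E$ is \emph{regular} if $H(E(w))$ has no Type $I_2$ summand for any complete tripotent $w$.
\item A map $\f:U(E)\to U(F)$ is a \emph{quantum logic morphism} if $\f(0)=0$, and $u\perp v$ implies $\f(u)\perp\f(v)$ and $\f(u\vee v)=\f(u)\vee\f(v)$.
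\item A set $\{x,y\}\subset E$ is \emph{triple bounded} if $r(x)$ and $r(y)$ have a common upper bound in $U(E)$.
\item A map $\Phi:E\to F$ is \emph{partially additive} if $\Phi(x+y)=\Phi(x)+\Phi(y)$ whenever $\{x,y\}$ is triple bounded. It is a \emph{local Jordan triple morphism} if it is also real homogeneous and maps tripotents to tripotents.
\end{itemize}
\end{df}

\begin{theo}\label{main}
Let $E$ and $F$ be JBW$^*$-triples with $E$ regular, and let $\f:U(E)\to U(F)$ be a map. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $\f$ is a quantum logic morphism and $\f(-u)=-\f(u)$ for all $u\in U(E)$.
\item $\f$ extends to a local Jordan triple morphism $\Phi:E\to F$.
\item $\f$ extends to a local Jordan triple morphism $\Phi:E\to F$ such that
\[ \Phi\{x,y,x\}=\{\Phi(x),\Phi(y),\Phi(x)\} \]
whenever $\{x,y\}$ is triple bounded.
\end{enumerate}
The extension in {\rm(iii)} is unique. Moreover, every quantum logic morphism $U(E)\to U(F)$ extends to a partially additive map $E\to F$.
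\end{theo}

\begin{proof}
Let $\f$ be any quantum logic morphism. It is additive on orthogonal pairs by (T1), and so it preserves order. For complete $w$, (T2) and Theorem~\ref{dye} give a contractive Jordan homomorphism
\[ J_w:H(E(w))\to H(F(\f(w))) \]
that agrees with $\f$ on the tripotents below $w$. Given $x\in E$, choose a complete $w\ge r(x)$ and put $\Phi(x)=J_w(x)$. By the spectral theorem in $E(r(x))$, the element $x$ is a norm limit of finite sums $\sum_i\lambda_{ni}u_{ni}$ with $\lambda_{ni}\ge0$ and tripotents $u_{ni}\le r(x)$. Hence
\begin{equation}\label{formula}
 \Phi(x)=\lim_n\sum_i\lambda_{ni}\,\f(u_{ni}),
\end{equation}
which does not depend on $w$. By (T4), $\Phi=J_w$ on the whole cone $E(w)_+$, for every complete $w$. In particular, $\Phi$ extends $\f$ and is positively homogeneous.

By (T3) and (T4), a triple bounded set $\{x,y\}$ lies in one of these cones. That cone also contains $x+y$ and $\{x,y,x\}=U_xy$. So $\Phi$ is partially additive and satisfies the identity in (iii). This proves the last assertion of the theorem.

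(i)$\Rightarrow$(iii). It remains to check that $\Phi(-x)=-\Phi(x)$. The tripotent $-w$ is complete and majorizes every $-u_{ni}$. Thus $-x\in E(-w)_+$, and by \eqref{formula},
\[ \Phi(-x)=J_{-w}(-x)=\lim_n\sum_i\lambda_{ni}\,\f(-u_{ni})=-\Phi(x). \]

(iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i). Homogeneity gives $\f(0)=0$ and $\f(-u)=-\f(u)$. If $u\perp v$, then $\{u,\pm v\}$ is triple bounded by $u\pm v$. So $\f(u)\pm\f(v)=\f(u\pm v)$ are tripotents. By (T1), $\f(u)\perp\f(v)$ and $\f(u\vee v)=\f(u)\vee\f(v)$.

Finally, let $\Psi$ be any extension as in (iii), let $w$ be complete, and let $x\in E(w)_+$. The identity in (iii), applied to $\{w,x,w\}$ and $\{x,w,x\}$, shows that $\Psi(x)\in H(F(\f(w)))$ and $\Psi(x^2)=\Psi(x)^2$. So $\Psi$ maps $E(w)_+$ additively into $F(\f(w))_+$. On this cone it is therefore the restriction of a positive, hence bounded, linear map. That map agrees with $J_w$ on projections, so it equals $J_w$. Thus $\Psi=\Phi$.
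\end{proof}

\end{document}
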